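# Completeness of wavelet scattering transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove injectivity theorems for translation-invariant wavelet scattering. For every Morlet filter bank on $\mathbb R^d$ with sufficiently many orientations, the $L^2$-norms of the propagated signals determine each compactly supported real input up to translation, sign, and point reflection. Outside a null set of wavelet parameters, Mallat's integral coefficients along frequency-decreasing paths already suffice. Furthermore, for a Baire-generic real Parseval wavelet bank, scattering is injective on all of $L^1(\mathbb R^d)$ and $L^2(\mathbb R^d)$ modulo translation and sign. Finally, for the same generic banks, the scattering moments determine the law of every centered mixing stationary field of finite variance, up to sign.

## 1. Introduction

Mallat's scattering transform [13] passes a signal through a cascade of wavelet convolutions and pointwise moduli. Integrating each output gives a countable family of numbers that does not change when the signal is translated. For a stationary random field, integrals are replaced by expectations, and the resulting *scattering moments* describe textures beyond their power spectrum [4, 6].

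A basic question is how much of the input these numbers retain. At the level of energy it has a general answer: Getter [8] proved that windowed scattering preserves the $L^2$-norm for every Parseval filter bank whose low-pass multiplier is nonzero at the origin. For a linear map, norm preservation would imply injectivity. For a nonlinear map it does not. The Fourier modulus, for example, is translation invariant, nonexpansive, and norm-preserving, yet it discards the entire phase.

Existing uniqueness results concern other data. Mallat and Waldspurger [14] recover an analytic signal from the moduli of its Cauchy wavelet transform, which are whole functions and are not translation invariant. Perlmutter, He, Iwen, and Hirn [16] treat finite collision-free sums of point masses on the line, using Gabor-type measurements of adjustable width. Scattering moments have been analyzed for particular stochastic models [6] and are used to synthesize textures [5]. To our knowledge, the following question has remained open:

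*Do wavelet scattering coefficients determine a signal, or the law of an ergodic field, up to the symmetries of the network?*

We give affirmative answers in two settings. For the Morlet wavelets used in applications, we treat all compactly supported signals. For generic real Parseval wavelets, we remove the support assumption and also treat stationary fields.

### 1.1. Scattering architecture and filter banks

All inputs are real-valued. We write
$$\widehat h(\xi)=\int h(x)e^{-2\pi\mathrm i\xi\cdot x}\,dx,\qquad T_xh=h(\cdot-x),\qquad \Delta_jh=2^{-jd}h(2^{-j}\,\cdot).$$
A *wavelet bank* is a tuple $\Psi=(\psi^1,\dots,\psi^L)$ of Schwartz functions with mean zero. For $\lambda=(j,\ell)\in\mathbb Z\times\{1,\dots,L\}$ and a nonempty path $p=(\lambda_1,\dots,\lambda_n)$, set
$$U[\lambda]f=|f*\Delta_j\psi^\ell|,\qquad U[p]=U[\lambda_n]\cdots U[\lambda_1],\qquad S_qf(p)=\|U[p]f\|_q\quad(q=1,2).$$
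Up to normalizing constants, $S_1$ is Mallat's nonwindowed scattering transform [13]; for other exponents see [7]. A path is *frequency-decreasing* if $j_1<\dots<j_n$. A *form* is a real homogeneous polynomial on $\mathbb R^d$.

**Definition 1.1.** Let $e_1,\dots,e_L$ be unit vectors such that
$$\text{no nonzero form of degree four vanishes at all of }e_1,\dots,e_L.\tag{1.1}$$
The *Morlet bank* with central frequency $\omega>0$ and anisotropy $s>0$ consists of
$$\psi^\ell(x)=\big(e^{\mathrm i\omega e_\ell\cdot x}-\beta\big)G_\ell(x),\qquad \beta=e^{-\omega^2/2},$$
where $G_\ell$ is the centered Gaussian density with inverse covariance $\Sigma_\ell^{-1}=e_\ell e_\ell^{\mathsf T}+s(I-e_\ell e_\ell^{\mathsf T})$.

Condition (1.1) holds for one wavelet on the line and for any five or more pairwise nonparallel orientations in the plane.

We also consider the set $\mathcal W_L$ of real-valued wavelet banks satisfying the Parseval identity
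$$m_\Psi(\xi):=\sum_{\ell=1}^L\sum_{j\in\mathbb Z}|\widehat{\psi^\ell}(2^j\xi)|^2=1\qquad(\xi\ne0).$$
It is a nonempty closed subset of $\mathcal S(\mathbb R^d)^L$, and hence a Baire space.

### 1.2. Main results

Morlet scattering coefficients are unchanged by translation, change of sign, and point reflection. Our first result shows that there is no other ambiguity among compactly supported signals.

**Theorem 1.2.** *Fix orientations satisfying (1.1).*

*(i) For all $\omega,s>0$, compactly supported $f,g\in L^1(\mathbb R^d)$ satisfy $S_2f=S_2g$ if and only if*
$$g=\varepsilon_1f(\varepsilon_2\cdot{}+x)\qquad\text{for some }x\in\mathbb R^d,\ \varepsilon_1,\varepsilon_2\in\{\pm1\}.\tag{1.2}$$

*(ii) For all but finitely many $s$ and, for each such $s$, all but countably many $\omega$, compactly supported $f,g\in L^1(\mathbb R^d)$ satisfy (1.2) as soon as $S_1f(p)=S_1g(p)$ for all frequency-decreasing paths $p$.*

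The proof uses moment expansions at coarse scales, which Allen and Kon [1] employed to recover a function from the zeros of its wavelet transform. Here each wavelet supplies only one number, and we compensate by using depth. For (ii), we show that a coarse layer moves a discrepancy between two signals to cumulants of lower order, so that a minimal counterexample cannot exist. For (i), we use that fine layers act as derivatives.

Beyond compact support, some hypothesis on the wavelets is necessary. If every $\widehat{\psi^\ell}$ is supported in an annulus, and $\widehat f_1,\widehat f_2$ are supported in widely separated annuli, then $f_1+f_2$ and $f_1-f_2$ have the same coefficients. Our second result shows that such failures are exceptional.

**Theorem 1.3.** *For all $d,L\ge1$, there is a dense $G_\delta$ set $\mathcal W_L^\circ\subset\mathcal W_L$ with the following property. If $\Psi\in\mathcal W_L^\circ$, $q\in\{1,2\}$, and $f,g\in L^q(\mathbb R^d)$, then*
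$$S_qf=S_qg\quad\Longleftrightarrow\quad g=\pm T_xf\ \text{ for some }x\in\mathbb R^d.$$

The mechanism is that, for a generic bank, single deep paths approximate $f\mapsto|f*h|$ for every filter $h$ in a large translation-invariant space. The conclusion then follows by adapting the equimeasurability method of Kanter [11] and Hardin and Pitt [10]. Fine-scale limits of a scattering layer also appear in recent work of Getter and Trapasso [9], for analytic wavelets and for a different purpose.

For $\Psi\in\mathcal W_L$, let $A_J$ be the Fourier multiplier with symbol $(\sum_{\ell}\sum_{j>J}|\widehat{\psi^\ell}(2^j\xi)|^2)^{1/2}$. The windowed transform $\mathsf S_Jf$ collects the functions $A_JU[p]f$ over all paths whose scale indices are at most $J$, including the empty path. Combined with [8], Theorem 1.3 shows that Mallat's limiting scattering distance separates orbits.

**Corollary 1.4.** *Let $\Psi\in\mathcal W_L^\circ$ and $f,g\in L^2(\mathbb R^d)$. If $\liminf_{J\to\infty}\|\mathsf S_Jf-\mathsf S_Jg\|_{\ell^2(L^2)}=0$, then $g=\pm T_xf$ for some $x$.*

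By a *stationary field* we mean a real, strictly stationary, mean-square continuous random field $X$ on $\mathbb R^d$. Its scattering moments are $\overline SX(p)=\mathbb E\,U[p]X(0)$. Let $\mathcal E$ be the class of centered ergodic stationary fields whose spectral measure gives no mass to any hyperplane through the origin. This class contains all centered mixing fields and, for $d=1$, all centered ergodic fields.

**Theorem 1.5.** *Let $\Psi\in\mathcal W_L^\circ$ and $X\in\mathcal E$.*

*(i) If $Y\in\mathcal E$ and $\overline SY=\overline SX$, then $Y$ has the law of $X$ or of $-X$.*

*(ii) Let $Y_n$ be arbitrary stationary fields such that $\overline SY_n(p)\to\overline SX(p)$ for every $p$ and $\limsup_n\mathbb EY_n(0)^2\le\mathbb EX(0)^2$. If $\varepsilon$ is an independent uniform random sign, then the finite-dimensional distributions of $\varepsilon Y_n$ converge to those of $\varepsilon X$.*

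Thus, for these banks, any stationary texture models that match the mean square and more and more scattering moments converge to the target, up to sign. The mean-square condition cannot be dropped, since $RX$ has the same scattering moments as $X$ whenever $R\ge0$ is independent of $X$ and $\mathbb ER=1$. This is the ambiguity familiar from zonoid equivalence [15], whose link with even homogeneous functions we also use.

These theorems use unbounded depth and all scales, and they give no quantitative stability. We do not know whether exceptional parameters actually occur in Theorem 1.2(ii), or whether Morlet banks satisfy analogues of Theorems 1.3 and 1.5.

### 1.3. Outline

Section 2 develops the coarse-scale expansion and proves Theorem 1.2(ii). Section 3 treats fine scales and proves Theorem 1.2(i). Section 4 proves Theorem 1.3 and Corollary 1.4, and Section 5 proves Theorem 1.5.

## 2. Completeness along frequency-decreasing paths

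Fix a Morlet bank. When working with one generator, we drop the index $\ell$ and write $\psi,e,G,\Sigma$, and $\partial_e=e\cdot\nabla$. Note that $\Sigma e=e$, $|\psi|\ge(1-\beta)G$, and $\psi(-x)=\overline{\psi(x)}$. By the last identity, (1.2) implies equality of all coefficients.

For nonzero forms $P,Q$ of degree at least two,
$$\text{there is an }\ell\text{ such that }\partial_{e_\ell}^2P\cdot\partial_{e_\ell}^2Q\not\equiv0.\tag{2.1}$$
Indeed, choose a point $a$ where both Hessians are nonzero, and apply (1.1) to $e\mapsto\partial_e^2P(a)\,\partial_e^2Q(a)$.

The following lemma reduces Theorem 1.2 to nonnegative inputs.

**Lemma 2.1.** *If $f,g\in L^1(\mathbb R^d)$ have compact support and $|f*\psi|=|g*\psi|$, then $g=\pm f$.*

*Proof.* We use the classical fact [12, Chapter III] that a nonzero entire function $F$ of exponential type which is bounded on $\mathbb R$ satisfies
$$\int_{\mathbb R}\frac{\big|\log|F(t)|\big|}{1+t^2}\,dt<\infty.\tag{2.2}$$
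Suppose that $f_1=f+g$ and $f_2=f-g$ are both nonzero. Set $F_i(z)=\int f_i(y)e^{z\cdot\Sigma^{-1}y-y\cdot\Sigma^{-1}y/2}\,dy$. Then
$$f_i*\psi(x)=G(x)\big(e^{\mathrm i\omega e\cdot x}F_i(x-\mathrm i\omega e)-\beta F_i(x)\big).$$
The hypothesis says that $\operatorname{Re}\big((f_1*\psi)\overline{f_2*\psi}\big)=0$. Divide by $G^2$, use $\overline{F_i(x-\mathrm i\omega e)}=F_i(x+\mathrm i\omega e)$, and continue the identity analytically in $x$.

Choose $\xi_0\in\mathbb R^d$ with $F_1(\mathrm i\xi_0)F_2(\mathrm i\xi_0)\neq0$. Let $A(t)$ and $B(t)$ be the values of $F_1$ and $F_2$ at $\mathrm i\xi_0+\mathrm it\omega e$. These are nonzero entire functions of exponential type, bounded on $\mathbb R$. With $C(t)=A(t+1)B(t)+A(t)B(t+1)$ and $c=e^{-\omega e\cdot\xi_0}$, the identity becomes
$$A(t-1)B(t+1)+A(t+1)B(t-1)+2\beta^2A(t)B(t)=\beta ce^{-\omega^2t}C(t-1)+\beta c^{-1}e^{\omega^2t}C(t).$$
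Hence $C(t)=O(e^{-\omega^2t})$ as $t\to+\infty$, and $C=0$ by (2.2). Therefore $A/B$ changes sign under $t\mapsto t+1$, and the identity reduces to $B(t-1)B(t+1)=\beta^2B(t)^2$. Iteration gives
$$B(t+n)=B(t)\big(B(t+1)/B(t)\big)^n\beta^{n(n-1)}.$$
Letting $t$ range over a compact interval on which $B(t)B(t+1)\ne0$, we contradict (2.2). ∎

Let $\mathcal M$ be the class of nonzero $u\ge0$ with $\int e^{c|x|}u<\infty$ for all $c$. Since $\widehat\psi\neq0$ almost everywhere, each $U[\lambda]$ maps $\mathcal M$, as well as every nonzero compactly supported input, into $\mathcal M$.

For $u\in\mathcal M$, let $K_u$ be the Taylor series at $a=0$ of $\log\int e^{a\cdot x}u(x)\,dx$, with the constant and linear terms removed. It determines $u$ up to translation and a positive factor. We call $u$ *normalized* if it has mass one and barycenter zero. For a series or smooth function $K$ of $a$, we write $[K]_n$ for its Taylor part of degree $n$, and $K^+,K^-$ for its even and odd parts.

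For a real polynomial $P$, put $\eta_P=P(-\nabla)\psi/\psi$. Let $K$ be a real formal series without terms of degree below two. Define formal power series in $\epsilon$ by
$$\mathbf u_K=|\psi|\,\Big|1+\sum_{n\ge2}\epsilon^n\eta_{[e^K]_n}\Big|,\qquad \mathcal RK(a)=\log\int e^{a\cdot x}\mathbf u_K(x)\,dx,$$
where $|1+z|$ is expanded in powers of $z$ and $\bar z$. Each coefficient of $\mathbf u_K$ is a finite sum of products of $G$, a polynomial, and a real-analytic periodic function of $e\cdot x$.

**Lemma 2.2.** *Let $u\in\mathcal M$ be normalized, $\epsilon=2^{-j}\le1$, and $u_\epsilon=\Delta_{-j}U[(j,\ell)]u$. For all $r,M\in\mathbb N$, the function $u_\epsilon$ differs from the sum of the terms of $\mathbf u_{K_u}$ of order below $r$ by $O(\epsilon^r(1+|x|)^{-M})$. Consequently, each Taylor coefficient of $\log\int e^{a\cdot x}u_\epsilon$ at $a=0$ has the corresponding coefficient of $\mathcal RK_u$ as its asymptotic expansion.*

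*Proof.* We have $u_\epsilon(x)=|\int u(y)\psi(x-\epsilon y)\,dy|$. By Taylor's formula, the integral equals $\sum_{n<r}\epsilon^n[e^{K_u}]_n(-\nabla)\psi(x)$ up to an error of the stated size. The function $|1+z|$ differs from its Taylor polynomial of degree $r-1$ by at most $C_r|z|^r$ on all of $\mathbb C$, and each $\eta_P$ grows at most polynomially. This proves the first claim. Integration against monomials gives the second. ∎

The coefficient of $\epsilon^n$ in $\mathcal RK$ is a polynomial in the coefficients of $K$. It is homogeneous of weight $n$ if $[K]_k$ has weight $k$. The terms of $\mathcal RK$ that are linear and quadratic in $K$ are
$$\sum_n\epsilon^n\mathcal L[K]_n\qquad\text{and}\qquad\frac12\sum_{k,m}\epsilon^{k+m}\mathcal B([K]_k,[K]_m).$$
Here, with $\mathbb E_a$ denoting the mean under the probability density proportional to $e^{a\cdot x}|\psi(x)|$,
$$\mathcal LP(a)=\mathbb E_a\operatorname{Re}\eta_P,\qquad \mathcal B(P,Q)=\mathcal L(PQ)-\mathcal LP\,\mathcal LQ+\mathbb E_a[\operatorname{Im}\eta_P\operatorname{Im}\eta_Q].\tag{2.3}$$
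This follows from $|1+z|=1+\operatorname{Re}z+\frac12(\operatorname{Im}z)^2+O(|z|^3)$.

Given two series $K,K'$, let $n,k,m$ be the orders of vanishing of
$$K^+-K'^+,\qquad K^--K'^-,\qquad K^-+K'^-,$$
respectively. We call $N=\min\{n,k+m\}$ the *index* of the pair. It is infinite exactly when $K'=K$ or $K'=K(-\,\cdot)$. If $N<\infty$, set $E=[K-K']_N$. If $k+m=N$, set $P=[K-K']_k$ and $Q=[K+K']_m$; these are nonzero forms of odd degree at least three. If $k+m>N$, set $P=Q=0$; in this case $E\ne0$.

**Lemma 2.3.** *If $N<\infty$, then*
$$(\mathcal RK-\mathcal RK')^+=\epsilon^N\big(\mathcal LE+\tfrac12\mathcal B(P,Q)\big)+O(\epsilon^{N+1}).\tag{2.4}$$
*If moreover $k+m=N$, then*
$$(\mathcal RK-\mathcal RK')^-=\epsilon^k\mathcal LP+O(\epsilon^{k+1}),\qquad(\mathcal RK+\mathcal RK')^-=\epsilon^m\mathcal LQ+O(\epsilon^{m+1}).\tag{2.5}$$

*Proof.* Since $\psi(-x)=\overline{\psi(x)}$, the map $\mathcal R$ commutes with $a\mapsto-a$. Replacing $K^+$ by $K'^+$ subtracts $\epsilon^N\mathcal LE+O(\epsilon^{N+1})$ from $\mathcal RK$.

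Once the even parts agree, regard $(\mathcal RK-\mathcal RK')^+$ as a series in the coefficients of $K^--K'^-$ and of $K^-+K'^-$. It vanishes when either group of variables is zero, so every monomial contains a factor from each group. The least possible weight is $k+m$, and only the bilinear term attains it. This proves (2.4).

If $k+m=N$, the lowest terms of $K-K'$ and $K-K'(-\,\cdot)$ are $P$ and $Q$. This gives (2.5). ∎

The next lemma is the only place where parameters are excluded.

**Lemma 2.4.** *For all but finitely many $s$ and, for each such $s$, all but countably many $\omega$, the following statements hold.*

*(a) For each generator and each form $P$ of degree $n$ with $\partial_e^2P\not\equiv0$, we have $[\mathcal LP]_{n-2}\ne0$.*

*(b) For each generator and each nonzero cubic form $P$, we have $[\mathcal LP]_3\neq0$.*

*(c) Let $E,P,Q$ be forms of degrees $6,3,3$, possibly zero. If $\mathcal LE+\frac12\mathcal B(P,Q)=O(|a|^6)$ at the origin for every generator, then $P=0$ or $Q=0$.*

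*Proof.* Fix $s$, use coordinates with $x_1=e\cdot x$, and consider a Taylor coefficient of $\mathcal LP$ or $\mathcal B(P,Q)$ for fixed $P,Q$. It is real-analytic in $\omega>0$. Indeed, after the substitution $y=\omega x_1$, the relevant integrals are combinations of $\omega^i\int y^rW(\beta,y)e^{-y^2/(2\omega^2)}\,dy$. Here $W$ is a product of integer powers of $\beta$, $e^{\mathrm iy}$, and $(1-\beta e^{\pm\mathrm iy})^{1/2}$. These integrals are holomorphic for $|\arg\omega|<\pi/4$.

As $\omega\to\infty$, the coefficient differs by $O(\omega^Ce^{-\omega^2/2})$ from its counterpart for the Gabor filter $e^{\mathrm i\omega e\cdot x}G$. For that filter, integration by parts gives $\mathbb E_a\eta_P=P(a-\mathrm i\omega e)$. Thus (2.3) becomes
$$\mathcal L^0P=P-\tfrac{\omega^2}2\partial_e^2P+\tfrac{\omega^4}{24}\partial_e^4P-\cdots,\qquad \mathcal B^0(P,Q)=\operatorname{Cov}_a(\operatorname{Im}\eta_P,\operatorname{Im}\eta_Q).\tag{2.6}$$

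Write $a=(a_1,a')$. The product structure of $\psi$ gives $\mathcal L(a_1^r\,p(a'))=p(a')\,\mathcal L(a_1^r)$ for every polynomial $p$, and $\mathcal L(a_1^r)$ depends only on $a_1$. So (a) and (b) hold if the coefficients of $a_1^{r-2}$ (for $r\ge2$) and of $a_1^r$ (for $r\le3$) in $\mathcal L(a_1^r)$ are nonzero. By (2.6), each of them is nonzero for large $\omega$. By analyticity, each vanishes for at most countably many $\omega$.

For (c), let $P,Q$ be cubic. In the Gabor case, $\operatorname{Im}\eta_P(x)=-\omega\,\partial_eP(\Sigma^{-1}x)+\text{const}$. Under $\mathbb E_a$, the vector $\Sigma^{-1}x$ is Gaussian with mean $a$ and covariance $\Sigma^{-1}$. Hence
$$\mathcal B^0(P,Q)=\omega^2\Gamma_\ell(P,Q)+\text{const},\qquad\Gamma_\ell(P,Q)=\nabla\partial_{e_\ell}P\cdot\Sigma_\ell^{-1}\nabla\partial_{e_\ell}Q.\tag{2.7}$$
Symmetric bilinear maps of $(P,Q)$ extend linearly to the space $\mathcal T$ of symmetric polynomials $T(x,y)$ that are cubic forms in each variable. The map $\Gamma=(\Gamma_\ell)_\ell$ on $\mathcal T$ depends affinely on $s$. We claim that it is injective at $s=0$, and hence for all but finitely many $s$.

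At $s=0$ we have $\Gamma_\ell(P,Q)(a)=4\,\partial_aP(e_\ell)\,\partial_aQ(e_\ell)$. So $\Gamma T=0$ implies
$$(a\cdot\nabla_x)(a\cdot\nabla_y)T(e,e)=0$$
for all $a$ and $e=e_\ell$, and then for all $e\in\mathbb R^d$ by (1.1). Taking $a=e$ gives $T(e,e)=0$. The symmetric polynomial $\varphi(\sigma,\tau)=T(e+\sigma a,e+\tau a)$ therefore vanishes on the diagonal, as does $\partial_\sigma\partial_\tau\varphi$. Expanding in even powers of $\sigma-\tau$ shows that $(\sigma-\tau)^4$ divides $\varphi$. Since $\varphi$ has degree at most three in $\sigma$, it is zero. This proves the claim.

Fix $s$ such that $\Gamma$ is injective. Consider the linear map sending $(E,T)$ to the Taylor parts of degrees four and two of $\mathcal LE+\frac12\mathcal BT$, for all generators. Its Gabor counterpart is injective: degree four forces $E=0$ by (2.6), (2.7), and (2.1), and degree two then forces $T=0$. Some maximal minor of the Gabor map is thus a nonzero polynomial in $\omega$. The same minor for the Morlet bank is analytic and differs from it by an exponentially small term, so it has at most countably many zeros. Away from these zeros, take $T=\frac12(P(x)Q(y)+Q(x)P(y))$ to obtain (c). ∎

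*Proof of Theorem 1.2(ii).* Take parameters as in Lemma 2.4. Call $u,v\in\mathcal M$ *indistinguishable* if, for some $j_0$, we have $S_1u(p)=S_1v(p)$ on all frequency-decreasing paths with $j_1\ge j_0$. Such functions have equal mass, since $S_1u((j,\ell))\to\|\psi^\ell\|_1\int u$ as $j\to\infty$. The relation is preserved by separate translations, common positive factors, common dyadic dilations, and $U[(j,\ell)]$ for $j\ge j_0$.

We claim that $(K_u,K_v)$ has infinite index for every indistinguishable pair. Otherwise, choose a normalized indistinguishable pair with the smallest possible index $N$. For every generator and all small dyadic $\epsilon$, the pair $(u_\epsilon,v_\epsilon)$ is again indistinguishable. It therefore has equal masses and index at least $N$. By Lemma 2.2 and (2.4),
$$\mathcal LE+\tfrac12\mathcal B(P,Q)=O(|a|^N)\qquad\text{for every generator}.\tag{2.8}$$

If $k+m>N$, then $P=Q=0$ and $E\ne0$, so (2.8) contradicts (2.1) and Lemma 2.4(a). If $k+m=N=6$, then (2.8) contradicts Lemma 2.4(c).

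In the remaining case $k+m=N>6$, choose the generator as in (2.1). By Lemma 2.4(a) and (b), the functions $\mathcal LP$ and $\mathcal LQ$ have nonzero Taylor parts of degrees $\max\{3,k-2\}$ and $\max\{3,m-2\}$. By (2.5) and Lemma 2.2, the index of $(K_{u_\epsilon},K_{v_\epsilon})$ for small $\epsilon$ is at most
$$\max\{3,k-2\}+\max\{3,m-2\}<N.$$
This contradicts minimality and proves the claim.

Now let $f,g$ be as in the theorem. If one of them is zero, so is the other. Otherwise $|f*\psi^1|$ and $|g*\psi^1|$ are indistinguishable, so they agree up to translation and point reflection. After translating and possibly reflecting $g$, they are equal, and Lemma 2.1 gives (1.2). ∎

## 3. Completeness for all Morlet parameters

The following lemma applies to general wavelet banks. In it, $\|\cdot\|$ denotes the norm of $L^1(\mathbb R^d)$, the norm of $L^2(\mathbb R^d)$, or the norm $\mathbb E|X(0)|$ of a stationary field. We put $\|F\|_{(n)}=\max_{|\alpha|\le n}\|\partial^\alpha F\|$, with derivatives taken in that norm.

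**Lemma 3.1.** *Suppose that $\int x\psi^\ell(x)\,dx=c_\ell v_\ell$ with $|c_\ell|=1$ and $v_\ell\in\mathbb R^d$, and set $D_\ell=v_\ell\cdot\nabla$. Fix $\ell_1,\dots,\ell_n$ and let $M=(5^n-1)/4$. For dyadic $t\le1$, let $p_t=((j_i,\ell_i))_{i\le n}$ be the path with $2^{j_i}=t^{5^{n-i}}$. Then, for every smooth real $F$,*
$$\big\|t^{-M}U[p_t]|F|-|D_{\ell_n}\cdots D_{\ell_1}F|\big\|\le Ct^{1/4}\|F\|_{(n+1)},$$
*where $C$ is independent of $t$ and $F$.*

*Proof.* First let $n=1$ and $t=2^j$, and drop the index $\ell$. In $L^2$ we use the theorem of Bourdaud and Meyer [3] that $\||F|\|_{H^r}\le C_r\|F\|_{H^r}$ for real $F$ and $0<r<3/2$. Since $|\widehat\psi(\xi)+2\pi\mathrm ic\,v\cdot\xi|\le C|\xi|^{5/4}$, Plancherel's theorem gives
$$\big\||F|*\Delta_j\psi+ct\,D|F|\big\|_2\le Ct^{5/4}\|F\|_{(2)}.$$
As $|D|F||=|DF|$ almost everywhere, the claim follows.

For the other two norms, let $\int$ denote the spatial integral or the expectation at the origin. Put $\sigma=1$ where $F\ge0$ and $\sigma=-1$ elsewhere. By convexity,
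$$R_y:=T_y|F|-|F|+\sigma\,y\cdot\nabla F\ \ge\ \sigma\,(T_yF-F+y\cdot\nabla F).$$
The negative part of $R_y$ thus has norm at most $C|y|^2\|F\|_{(2)}$. By translation invariance, $\int R_y$ is linear in $y$. Being bounded below by a multiple of $-|y|^2$, it is zero. Hence $\|R_y\|\le2C|y|^2\|F\|_{(2)}$, and the claim follows from
$$|F|*\Delta_j\psi=-ct\,\sigma DF+\int\psi(y)R_{ty}\,dy.$$

For $n>1$, apply the induction hypothesis with $t^5$ in place of $t$. After normalization, the first $n-1$ layers produce $|D_{\ell_{n-1}}\cdots D_{\ell_1}F|$ with error $O(t^{5/4}\|F\|_{(n)})$. The last normalized layer has Lipschitz constant $O(t^{-1})$, so the case $n=1$ completes the proof. ∎

For Morlet wavelets, the lemma applies with $c_\ell=\mathrm i$ and $v_\ell=\omega\beta e_\ell$.

*Proof of Theorem 1.2(i).* Let $u,v\in\mathcal M$ satisfy $S_2u=S_2v$. Their masses agree, since $2^{jd/2}S_2u((j,\ell))\to\|\psi^\ell\|_2\int u$. So we may normalize both. By the last paragraph of Section 2, it suffices to show that $K=K_u$ and $K'=K_v$ have infinite index. We proceed in three steps.

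*Step 1: The even parts of $\mathcal RK$ and $\mathcal RK'$ agree.* Fix a generator, $r\in\mathbb N$, and an operator $D=D_{\ell_n}\cdots D_{\ell_1}$. Let $F_\epsilon$ be the sum of the terms of $\mathbf u_K$ of order below $(4M+1)r$. These real functions form a bounded set in $\mathcal S(\mathbb R^d)$, and Lemma 2.2 gives $\|u_\epsilon-|F_\epsilon|\|_2=O(\epsilon^{(4M+1)r})$. With $t=\epsilon^{4r}$, Lemma 3.1 yields
$$t^{-M}S_2u_\epsilon(p_t)=\|DF_\epsilon\|_2+O(\epsilon^r).$$
Since $S_2u_\epsilon=S_2v_\epsilon$ and $r$ is arbitrary, we obtain $\|D\mathbf u_K\|_2^2=\|D\mathbf u_{K'}\|_2^2$ as formal series. This also holds for $D=\mathrm{Id}$, because $\|u_\epsilon\|_2=\|v_\epsilon\|_2$.

Let $w$ be any coefficient of $|\widehat{\mathbf u}_K|^2-|\widehat{\mathbf u}_{K'}|^2$. It is even and integrates to zero against all products of the functions $(e_\ell\cdot\xi)^2$. By (1.1), no nonzero quadratic form vanishes at all $e_\ell$, so these functions span the quadratic forms. Thus all moments of $w$ vanish.

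The coefficients of $\mathbf u_K$ and $\mathbf u_{K'}$ extend holomorphically, with Gaussian decay, to a tube around $\mathbb R^d$. Hence $w$ decays exponentially, and so $w=0$. Thus $\mathbf u_K$ and $\mathbf u_{K'}$ have the same autocorrelation. Integrating it against $e^{a\cdot x}$ and taking logarithms gives $(\mathcal RK)^+=(\mathcal RK')^+$.

Suppose that the index $N$ is finite. Then (2.4) shows that
$$\mathcal LE+\tfrac12\mathcal B(P,Q)=0\quad\text{on }\mathbb R^d,\text{ for every generator}.\tag{3.1}$$

*Step 2: Asymptotics for large $a$.* Put $\psi_\theta=(e^{\mathrm i\theta+\mathrm i\omega e\cdot x}-\beta)G$. Let $\mathcal L_\theta$ and $\mathcal B_\theta$ be the scalar-valued maps given by (2.3) at $a=0$, with $\psi_\theta$ in place of $\psi$. They are the first two formal derivatives at zero of $V\mapsto\log\|e^{V(-\nabla)}\psi_\theta\|_1$, where $V$ ranges over real polynomials. Adding a constant or a linear form to $V$ only multiplies or translates the function. Hence $\mathcal L_\theta1=1$, and $\mathcal B_\theta$ vanishes when either argument is affine.

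For $\theta=\omega e\cdot a$, the function $e^{a\cdot x}\psi$ is a positive multiple of a translate of $\psi_\theta$. Since $e^{a\cdot x}P(-\nabla)\psi=P(a-\nabla)(e^{a\cdot x}\psi)$, we obtain, as $|a|\to\infty$,
$$\begin{aligned}\mathcal LE(a)&=\mathcal L_\theta\big(E(a+\cdot)\big)=E(a)+O(|a|^{N-1}),\\ \mathcal B(P,Q)(a)&=\mathcal B_\theta\big(P(a+\cdot),Q(a+\cdot)\big)=\mathcal B_\theta(P_a,Q_a)+O(|a|^{N-5}).\end{aligned}$$
Here $P_a(\xi)=\frac12\xi\cdot\nabla^2P(a)\xi$, and likewise for $Q_a$. For fixed $\theta$, the term $\mathcal B_\theta(P_a,Q_a)$ is homogeneous of degree $N-4$ in $a$.

So (3.1) forces $E=0$, and therefore $P,Q\ne0$. Now let $a\to\infty$ along a ray not orthogonal to $e$, keeping $\omega e\cdot a$ fixed modulo $2\pi$. This gives $\mathcal B_\theta(P_a,Q_a)=0$ for all $\theta\in\mathbb R$ and, by continuity, all $a\in\mathbb R^d$.

We next compute $\mathcal B_\theta$ on quadratic forms. We have $\psi_\theta=\beta(e^{\mathrm i\theta}G(\cdot-\mathrm i\omega e)-G)$. For $V(\xi)=\frac12\xi\cdot A\xi$ with $A$ symmetric and small, $e^{V(-\nabla)}$ replaces the covariance $\Sigma$ of $G$ by $\Sigma+A$. Thus
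$$\|e^{V(-\nabla)}\psi_\theta\|_1=\beta H(\tau,\theta),\qquad H(\tau,\theta)=\mathbb E\big|e^{\tau+\mathrm i\theta+\mathrm i\sqrt{2\tau}Z}-1\big|,$$
where $Z$ is standard normal and, with $\tau_0=\omega^2/2$,
$$\tau=\tau_0\,e\cdot(\Sigma+A)^{-1}e=\tau_0\big(1-e\cdot Ae+Ae\cdot\Sigma^{-1}Ae+O(|A|^3)\big).$$
Writing $\phi=\log H$ and using the notation of (2.7), we conclude that
$$\tau_0^2\,\phi_{\tau\tau}(\tau_0,\theta)\,\partial_e^2P\,\partial_e^2Q+2\tau_0\,\phi_\tau(\tau_0,\theta)\,\Gamma_\ell(P,Q)=0\qquad\text{for all }\theta.$$
If $\phi_\tau(\tau_0,\cdot)$ and $\phi_{\tau\tau}(\tau_0,\cdot)$ are linearly independent, then $\partial_e^2P\,\partial_e^2Q=0$ for every generator. This contradicts (2.1) and finishes the proof.

*Step 3: Linear independence.* Write $(1-z)^{1/2}=\sum_{n\geq0}b_nz^n$, so that $|b_n|\asymp(1+n)^{-3/2}$ and $b_{n+1}/b_n\to1$. Expanding $|e^{\tau+\mathrm i\theta}-1|=e^\tau(1-e^{-\tau+\mathrm i\theta})^{1/2}(1-e^{-\tau-\mathrm i\theta})^{1/2}$ gives
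$$H(\tau,\theta)=\sum_{n\in\mathbb Z}c_{|n|}(\tau)\,e^{-(n^2+|n|)\tau+\mathrm in\theta},\qquad c_n(\tau)=e^\tau\sum_{k\ge0}b_kb_{k+n}e^{-2k\tau}.$$
This is holomorphic for $\operatorname{Re}\tau>0$ and $\theta\in\mathbb C$. Moreover, $c_n(\tau)/b_n\to e^\tau(1-e^{-2\tau})^{1/2}\ne0$ locally uniformly.

Fix $y\in\mathbb R$. For a large integer $r$, substitute
$$\tau=\tau_0+z/r,\qquad \mathrm i\theta=(2r+1)\tau_0+y,\qquad n=r+\nu.$$
For $n\ge0$, the exponent equals $-(r+1)z-\nu^2\tau+\nu(y-(2+1/r)z)$, plus a term independent of $z$ and $\nu$. The term of index $-n<0$ is $e^{-2\mathrm in\theta}$ times that of index $n$, so the negative indices are negligible. Since $|b_{r+\nu}/b_r|\le C(1+|\nu|)^{3/2}$, dominated convergence gives
$$H=C_r\,e^{-(r+1)z}\big(\Theta(y-2z)+o(1)\big),\qquad\Theta(y)=\sum_{\nu\in\mathbb Z}e^{-\tau_0\nu^2+\nu y},$$
uniformly for complex $|z|\le1$, with $C_r\neq0$ independent of $z$. Differentiating at $z=0$, we find
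$$r^{-2}\phi_\tau\to-1,\qquad r^{-2}\phi_{\tau\tau}\to4(\log\Theta)''(y).$$
A nontrivial linear relation for real $\theta$ would persist under meromorphic continuation, and would force $(\log\Theta)''$ to be constant. This constant would be positive, being the variance of a nondegenerate distribution. Then $\Theta$ would be the exponential of a polynomial of degree two, which is incompatible with $\Theta(y+2\pi\mathrm i)=\Theta(y)$. ∎

## 4. Completeness for generic Parseval wavelets

In the last two sections, all filters are real-valued. Given $\Psi$, put
$$v=\int x\psi^1(x)\,dx,\qquad D=v\cdot\nabla,\qquad\mathcal H=\{Dg: g\in\mathcal S(\mathbb R^d)\text{ real}\}.$$
The linear space $\mathcal H$ is translation invariant. If $v\neq0$, it contains every real $h$ with $\widehat h\in C_c^\infty(\mathbb R^d\setminus v^\perp)$.

Let $\mathcal W_L^\circ$ consist of those $\Psi\in\mathcal W_L$ for which $v\ne0$ and every $h\in\mathcal H$ is an $L^1$-limit of functions $cD^n\Delta_j\psi^1$ with $c>0$, $n\ge1$, and $j\in\mathbb Z$. The category argument below is of the kind used to construct hypercyclic vectors [2].

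**Lemma 4.1.** *The set $\mathcal W_L^\circ$ is a dense $G_\delta$ subset of $\mathcal W_L$.*

*Proof.* Let $O(g,\delta)$ be the set of banks with $v\ne0$ and $\|cD^n\Delta_j\psi^1-Dg\|_1<\delta$ for some $c,n,j$. It is open. The set $\mathcal W_L^\circ$ is the intersection of these sets over rational $\delta>0$ and a countable dense set of real Schwartz functions $g$. It therefore suffices to prove that each $O(g,\delta)$ is dense.

We first describe a correction procedure. Let real wavelet banks $\Psi_i$ converge to $\Psi\in\mathcal W_L$, so that $m_{\Psi_i}\to1$ in $C^\infty(\mathbb R^d\setminus\{0\})$. Let $\mu_i\to1$ in the same space, with $\mu_i(\xi)=\mu_i(-\xi)=\mu_i(2\xi)$. By compactness of $\{1\le|\xi|\le2\}$, there is an even $0\le\zeta\in C_c^\infty(\mathbb R^d\setminus\{0\})$ with
$$m_\Psi^\zeta(\xi):=\sum_{\ell,j}\zeta(2^j\xi)|\widehat{\psi^\ell}(2^j\xi)|^2>0\qquad(\xi\ne0).$$
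For large $i$, multiply the Fourier transforms of the generators of $\Psi_i$ by
$$\big(1+\zeta\,(\mu_i-m_{\Psi_i})/m^\zeta_{\Psi_i}\big)^{1/2}.$$
The resulting real banks $\Psi_i'$ converge to $\Psi$ and satisfy $m_{\Psi_i'}=\mu_i$. They have the same Fourier supports and first moments as $\Psi_i$.

Taking $\mu_i=1$ shows that band-limited banks with $v\ne0$ are dense in $\mathcal W_L$. Fix such a bank $\Psi$, and a neighborhood of it defined by Schwartz seminorms involving derivatives of order at most $r$.

There is a real $h$ with $\widehat h\in C_c^\infty(\mathbb R^d\setminus v^\perp)$ and $\|h-Dg\|_1<\delta/2$. To see this, assume by approximation that $g$ is band-limited. Multiply $\widehat{Dg}$ by $1-\widehat\kappa(Rv\cdot\xi)$, where $\widehat\kappa\in C_c^\infty(\mathbb R)$ is real, even, and equal to one near zero. An integration by parts shows that this changes $Dg$ by at most $\|\kappa'\|_1\|g\|_1/R$ in $L^1$.

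Let $n=r+d+2$ and $\gamma_i=2^{-i(n-1)}$. Define a real Schwartz function $\varphi$ by $\widehat\varphi=\widehat h/(2\pi\mathrm iv\cdot\xi)^n$. Apply the correction with $\Psi_i=\Psi$ and $\mu_i=1-\gamma_i^2\sum_j|\widehat\varphi(2^j\cdot)|^2$. Then add $\gamma_i\Delta_{-i}\varphi$ to the first generator, and call the result $\widetilde\psi$.

For large $i$, the two summands of $\widetilde\psi$ have disjoint Fourier supports. So the new bank lies in $\mathcal W_L$, and it has the same $v$. The chosen seminorms of $\gamma_i\Delta_{-i}\varphi$ are $O(2^{-i})$, so the new bank eventually lies in the given neighborhood. Finally, $D^n(\gamma_i\Delta_{-i}\varphi)=2^i\Delta_{-i}h$, whence
$$\|2^{i(n-1)}D^n\Delta_i\widetilde\psi-h\|_1=\|2^{-i}D^n\widetilde\psi-\Delta_{-i}h\|_1=O(2^{-i}).$$
Thus the new bank belongs to $O(g,\delta)$ for large $i$. ∎

**Lemma 4.2.** *Let $\Psi\in\mathcal W_L^\circ$, $h\in\mathcal H$, and $\delta>0$. There are a path $p$ and $c>0$ such that, in each of the three norms of Section 3,*
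$$\big\|c\,U[p]f-|f*h|\big\|\le\delta\|f\|\qquad\text{for every input }f.$$

*Proof.* Choose $c',n,j$ with $\|c'D^n\Delta_j\psi^1-h\|_1<\delta/2$. The real function $F=f*\Delta_j\psi^1$ satisfies $\|F\|_{(n+1)}\le C\|f\|$. Let $p$ consist of $(j,1)$ followed by the path $p_t$ of Lemma 3.1 with all $\ell_i=1$. Take $c=c't^{-M}$ and $t$ small. ∎

We also need the classical injectivity of the cosine transform [17, Section 3.5]: an even finite signed measure $\nu$ on $S^{k-1}$ with $\int|a\cdot y|\,d\nu(y)=0$ for all $a$ is zero. Equivalently, the functions $|a\cdot y|$ span a dense subspace of the even continuous functions on $S^{k-1}$.

Call $\Phi:\mathbb R^k\to\mathbb R$ *homogeneous* if it is Borel, bounded on the sphere, and $\Phi(cy)=|c|\Phi(y)$ for all real $c$. For integrable $\mathbb R^k$-valued maps on possibly different measure spaces, the two formulations give:

**(C1)** If $\int|a\cdot V|=\int|a\cdot V'|$ for all $a$, then $\int\Phi(V)=\int\Phi(V')$ for all homogeneous $\Phi$.

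**(C2)** If $\int|a\cdot V_n|\to\int|a\cdot V|$ for all $a$, then $\int\Phi(V_n)\to\int\Phi(V)$ for all continuous homogeneous $\Phi$.

*Proof of Theorem 1.3.* Only the forward implication requires proof. Let $S_qf=S_qg$. By Lemma 4.2,
$$\|f*h\|_q=\|g*h\|_q\qquad(h\in\mathcal H).\tag{4.1}$$
An $L^q$-function annihilated by $D$ is zero. So $f=0$ implies $g=0$, and otherwise we can fix $h_0\in\mathcal H$ with $f*h_0\ne0$. We claim that
$$\int|f*h|\,|f*h_0|^{q-1}=\int|g*h|\,|g*h_0|^{q-1}\qquad(h\in\mathcal H).\tag{4.2}$$

For $q=1$ this is (4.1). For $q=2$, two applications of Lemma 4.2 give $\||f*h|*h'\|_2=\||g*h|*h'\|_2$ for all $h,h'\in\mathcal H$. Here $\widehat{h'}$ can be any real even test function supported off $v^\perp$. Hence $|f*h|$ and $|g*h|$ have the same Fourier modulus, and thus the same autocorrelation.

Apply this with the filter $h_0+T_xh$. Approximation by compactly supported functions shows that
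$$u_x:=|f*(h_0+T_xh)|=|f*h_0|+T_x|f*h|+o(1)\quad\text{in }L^2\text{ as }|x|\to\infty.$$
Therefore $\langle u_x,T_xu_x\rangle\to\langle|f*h|,|f*h_0|\rangle$. The same holds for $g$, which proves (4.2).

Let $(h_i)_{i\ge1}$ be dense in $\mathcal H$ for the Schwartz topology. Define
$$\rho_f:\{f*h_0\ne0\}\to\mathbb R^{\mathbb N},\qquad\rho_f=\Big(\frac{f*h_i}{f*h_0}\Big)_{i\ge1},$$
and define $\rho_g$ likewise. By (4.2), we may apply (C1) to $(f*h_i)_{0\le i\le k}$ and $(g*h_i)_{0\le i\le k}$, with the weights appearing there. Take $\Phi(y)=|y_0|\mathbf 1_B(y_1/y_0,\dots,y_k/y_0)$ for Borel sets $B$, with $\Phi=0$ where $y_0=0$. It follows that the images of $|f*h_0|^q\,dx$ under $\rho_f$ and of $|g*h_0|^q\,dx$ under $\rho_g$ coincide.

This common measure is finite and nonzero. The ranges of $\rho_f$ and $\rho_g$ are $\sigma$-compact and both have full measure, so they intersect. Hence there are $x,y\in\mathbb R^d$ and $c\ne0$ with $f*h(x)=c\,g*h(y)$, first for every $h_i$ and then for every $h\in\mathcal H$. This means that $D$ annihilates $f(x+\cdot)-cg(y+\cdot)$, so this function is zero. Finally, (4.1) gives $|c|=1$. ∎

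*Proof of Corollary 1.4.* By [8, Theorem 1.4], $\|\mathsf S_Ju\|=\|u\|_2$ for all $u\in L^2(\mathbb R^d)$. That theorem is stated for integrable low-pass filters, but its proof uses only the Parseval identity and a positive lower bound for the low-pass symbol near the origin. Both hold here. For $J$ at least as large as all scale indices of $p$, restrict $\mathsf S_Jf-\mathsf S_Jg$ to the paths beginning with $p$. This gives
$$|S_2f(p)-S_2g(p)|\le\|\mathsf S_JU[p]f-\mathsf S_JU[p]g\|\le\|\mathsf S_Jf-\mathsf S_Jg\|.$$
Thus $S_2f=S_2g$, and Theorem 1.3 applies. ∎

## 5. Completeness for stationary fields

Lemma 4.2 and (C2) give access only to homogeneous statistics. Ergodicity supplies a homogeneous statistic that is almost constant, and dividing by it removes this restriction.

*Proof of Theorem 1.5.* We begin with (ii). The case $X=0$ is trivial, so assume that $\mathbb EX(0)^2=1$. Since the estimate in Lemma 4.2 is uniform in the input,
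$$\mathbb E|Y_n*h(0)|\to\mathbb E|X*h(0)|\qquad(h\in\mathcal H).$$
As $\mathcal H$ is linear and translation invariant, (C2) yields
$$\mathbb E\,\Phi\big((Y_n*h(z_i))_i\big)\to\mathbb E\,\Phi\big((X*h(z_i))_i\big)\tag{5.1}$$
for every finite family of points $z_i$ and every continuous homogeneous $\Phi$.

Fix $\delta\in(0,1)$. The spectral measure of $X$ gives no mass to $v^\perp$. So there is $h\in\mathcal H$ with $0\le\widehat h\le1$ and $\mathbb E(X*h(0))^2>1-\delta$. By the mean ergodic theorem and approximation by Riemann sums, there are points $z_1,\dots,z_r$ such that the statistic
$$\rho(Y)=\Big(\frac1r\sum_{i=1}^r(Y*h(z_i))^2\Big)^{1/2}$$
satisfies $\mathbb E|\rho(X)^2-1|\le\delta$. In particular, $\mathbb E\rho(X)\ge1-\delta$. For $Y=X$, and by (5.1) also for $Y=Y_n$ as $n\to\infty$,
$$(1-\delta)^2-o(1)\le(\mathbb E\rho(Y))^2\le\mathbb E\rho(Y)^2=\mathbb E(Y*h(0))^2\le\mathbb EY(0)^2\le1+o(1).$$
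Using also $(1-\widehat h)^2\le1-\widehat h^2$, we deduce that
$$\mathbb E(\rho(Y)-1)^2\le2\delta+o(1),\qquad\mathbb E\big(Y(0)-Y*h(0)\big)^2\le2\delta+o(1).\tag{5.2}$$

Let $\varphi$ be even, bounded, and Lipschitz on $\mathbb R^k$. Fix $x_1,\dots,x_k$ and put $V=(Y*h(x_i))_{i\le k}$. The statistic $\rho\,\varphi(V/\rho)$, set to zero where $\rho=0$, is a continuous homogeneous function of finitely many values of $Y*h$. So (5.1) applies to it. Moreover,
$$|\rho\,\varphi(V/\rho)-\varphi(V)|\le C_\varphi|\rho-1|(1+|V|).$$
By (5.2) and the Cauchy–Schwarz inequality,
$$\limsup_n\big|\mathbb E\varphi(Y_n(x_1),\dots,Y_n(x_k))-\mathbb E\varphi(X(x_1),\dots,X(x_k))\big|\le C_{\varphi,k}\sqrt\delta.$$
Letting $\delta\to0$ proves (ii), since odd test functions have mean zero after multiplication by the random sign.

For (i), assume by symmetry that $\mathbb EY(0)^2\le\mathbb EX(0)^2$, and apply (ii) with $Y_n=Y$. Then all even bounded Lipschitz functions of finitely many values have the same mean under $X$ and $Y$. If $\varphi,\varphi'$ are odd functions of this type, then $\varphi\cdot(\varphi'\circ T_x)$ is even. Averaging over $x$ in large balls and using the ergodicity of both fields gives
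$$\mathbb E\varphi(X)\,\mathbb E\varphi'(X)=\mathbb E\varphi(Y)\,\mathbb E\varphi'(Y).$$
Hence the means of all odd functions agree up to one common sign. Together with the even functions, this shows that $Y$ has the law of $X$ or of $-X$. ∎
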